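\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}

\title[Periodic source and periodic target]{Monge-Amp\`ere equation with periodic source and periodic target}
\author{Claude}
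\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the convex solutions of $g(\nabla u)\det(D^2u)=f$ in $\R^n$, where $f$ and $g$ lie between positive constants and are periodic with respect to two arbitrary lattices. Up to constants, the solutions are parametrized by a vector $b$ and a positive definite matrix $A$ of prescribed determinant, and $\nabla u-Ax-b$ is a continuous quasi-periodic function. The problem has small divisors, but no Diophantine, smallness or continuity assumption is needed. The boundedness of $\nabla u-Ax-b$ persists when $f$ is any nonzero periodic measure. For $g\equiv1$ we recover the theorems of Caffarelli--Li, Li--Lu and Jin--Li--Tran--Tu.
\end{abstract}

\maketitle

\section{Introduction}

By the work of J\"orgens \cite{J}, Calabi \cite{Calabi} and Pogorelov \cite{P}, quadratic polynomials are the only convex solutions of
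\begin{align*}
\det(D^2u)=1\quad\text{in }\R^n.
\end{align*}
This rigidity survives when the right hand side is periodic. In what follows $n\ge2$, all lattices have rank $n$, and a bar denotes the mean density of a periodic measure or function.

\begin{theoremA}\ (\cite{CL2,LL,JLTT})\
Let $\mu\neq0$ be a nonnegative, locally finite Borel measure which is periodic with respect to a lattice $\Gamma$. Every convex Alexandrov solution of $\det(D^2u)=\mu$ in $\R^n$ has the form $\frac12x^TAx+b\cdot x+v$, where $A$ is symmetric positive definite, $\det A=\bar\mu$, and $v$ is $\Gamma$-periodic. Each such pair $(A,b)$ occurs, and determines $u$ up to a constant.
\end{theoremA}

Caffarelli and Li \cite{CL2} proved this for positive H\"older densities, using the periodic solutions constructed in \cite{Li}. Li and Lu \cite{LL} treated densities between positive constants and asked about the degenerate case, which was settled by Jin, Li, Tran and Tu \cite{JLTT}. See \cite{JLTT2} for rates of homogenization, \cite{HT} for the complex equation, and \cite{W} for equations with drift terms.

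In the language of optimal transport, Theorem A describes the cyclically monotone couplings between a periodic mass distribution and the uniform one. In this paper both distributions are periodic. Let $\mu$ and $\Gamma$ be as in Theorem A, let $\Gamma'$ be another lattice, and let $g$ be a measurable function with
\begin{align}\label{g}
0<\lambda\le g\le\Lambda<\infty,\qquad g(p+l)=g(p)\quad\forall\, l\in\Gamma'.
\end{align}
We study the equation
\begin{align}\label{eqn}
g(\nabla u)\det(D^2u)=\mu\quad\text{in }\R^n.
\end{align}
A \emph{solution} is a convex function $u:\R^n\to\R$ such that
\begin{align*}
\int_{\partial u(O)}g(p)\,dp=\mu(O)\quad\text{for every Borel set }O,
\end{align*}
where $\partial u$ is the subdifferential. No growth condition is imposed.

If $u$ behaves like $\frac12x^TAx$, then (\ref{eqn}) involves the two lattices $\Gamma$ and $A^{-1}\Gamma'$. When they are commensurable, solutions can be constructed on a torus \cite{CE}. But even for $\Gamma=\Gamma'=\Z^n$ they are incommensurable for most $A$, and a perturbation expansion has small divisors. Since $A$ is part of the unknown, a classification has to cover frequencies of every arithmetic type.

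Our first result says that $\nabla u$ nevertheless stays at a bounded distance from a linear map.

\begin{theorem}\label{bounded}
Let $\mu$ be as in Theorem A and let $g$ satisfy (\ref{g}).

(1) For every solution $u$ of (\ref{eqn}) there are $b\in\R^n$ and a symmetric positive definite matrix $A$ with $\det A=\bar\mu/\bar g$ such that $v:=u-\frac12x^TAx-b\cdot x$ satisfies
\begin{align}\label{deviation}
\|\nabla v\|_{L^\infty(\R^n)}\le C,\qquad v(x)=o(|x|)\quad\text{as }|x|\to\infty.
\end{align}
Here $C$ depends only on $n,\lambda,\Lambda,\|A\|,\|A^{-1}\|$ and an upper bound $d$ for the diameters of fundamental cells of $\Gamma$ and $\Gamma'$.

(2) If $k\in\Gamma$ and $Ak$ is a period of $g$, then $k$ is a period of $v$.

(3) Every pair $(A,b)$ as in (1) arises from a solution.
\end{theorem}

\begin{remark}
If $g\equiv1$, then (2) applies to every $k\in\Gamma$ and gives the decomposition in Theorem A. The uniqueness in Theorem A follows from Proposition \ref{holder} below. Our proofs do not use Theorem A.
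\end{remark}

Our main theorem is a complete classification for bounded densities.

\begin{theorem}\label{main}
Let $g$ satisfy (\ref{g}), and let $\mu=f\,dx$, where $f$ is $\Gamma$-periodic and $0<\inf f\le\sup f<\infty$. For every $b\in\R^n$ and every symmetric positive definite $A$ with $\det A=\bar f/\bar g$ there is, up to a constant, exactly one solution of (\ref{eqn}) with $u=\frac12x^TAx+b\cdot x+o(|x|)$, and there are no other solutions. Moreover,
\begin{align*}
\nabla u(x)=Ax+b+\Theta_A(x,Ax+b),
\end{align*}
where $\Theta_A:\R^n/\Gamma\times\R^n/\Gamma'\to\R^n$ is continuous and independent of $b$.
\end{theorem}

\begin{remark}
The function $v$ itself can be unbounded, even for analytic data. Let $\alpha\in(1,2)$ be irrational and, in one variable, put
\begin{align*}
u'(x)=\Psi\big(x+\tfrac12\sin x\big),\qquad\Psi(y)=y+\sum_{l\ge1}10^{-l}\sin(l\alpha y).
\end{align*}
Then (\ref{eqn}) holds with $f=1+\frac12\cos x$ and $g=(\Psi^{-1})'$. The coefficient of $\sin((l\alpha-m)x)$ in $v'$ is $\pm10^{-l}J_m(l\alpha/2)$, where $J_m$ is the Bessel function. If $v$ is bounded, these coefficients are $O(|l\alpha-m|)$. As $J_m(m/2)\ne0$, this fails for a residual set of $\alpha$. Adding squares of further variables gives examples in every dimension.
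\end{remark}

\begin{remark}
In Moser's theory of periodic variational problems, quasi-periodic families of minimizers persist under Diophantine and smallness assumptions \cite{Mo,Mo2}, and in general they develop gaps \cite{B}. By Theorem \ref{main}, no such breakdown occurs for (\ref{eqn}).
\end{remark}

\begin{question}
Does the uniqueness in Theorem \ref{main} hold for singular $\mu$? Does the gradient bound in (\ref{deviation}) hold when both measures are singular?
\end{question}

The proofs of Theorem A compare $u$ with its lattice translates. They use the concavity of $\det^{1/n}$ and Harnack inequalities in the spirit of Caffarelli and Guti\'errez \cite{CG}. For (\ref{eqn}), second differences of $u$ need not be subsolutions, and in general no translate of $v$ solves the same equation as $v$. What remains is that $u(x+k)-l\cdot x$ is a solution for $k\in\Gamma$ and $l\in\Gamma'$. Thus $k$ is an approximate period, with error $|Ak-l|$. At scale $2^j$ the available errors tend to zero, but they may do so arbitrarily slowly. The main point is that, for any two lattices, the \emph{number} of scales at which they exceed $\tau$ is $O(\log(1/\tau))$; see Lemma \ref{count}. The errors are therefore summable, which gives Theorem \ref{bounded}. For Theorem \ref{main} we show in addition that each exceptional scale costs only a factor $1+o(1)$ in the slope of the difference of two solutions.

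For linear equations, Lipschitz estimates go back to Avellaneda and Lin \cite{AL}, whose compactness method we use. Armstrong and Shen \cite{AS} obtained them for almost periodic coefficients under a quantitative assumption. Niu and Zhuge \cite{NZ} used Diophantine approximation to prove $W^{1,p}$ estimates with no condition on the frequencies.

The paper is organized as follows. In Section 2 we recall some known results and estimate the difference of two solutions. Theorem \ref{bounded} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminary}

We use John's lemma, Alexandrov's maximum principle and Pogorelov's interior estimates for $\det(D^2U)=1$ freely; see \cite{Fi}. We also need the following three theorems.

\begin{theoremB}\ (\cite{C1,C2,DF1,DF2}; see also \cite{Fi})\
Let $u$ be convex with $0<c_1\le\det(D^2u)\le c_2$ in the Alexandrov sense.

(1) If this holds in a bounded convex domain, and $u$ is continuous up to the boundary and constant on it, then $u$ is strictly convex and $C^1$ in the interior.

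(2) If it holds in $\R^n$, then $u$ is strictly convex and belongs to $C^1\cap W^{2,1}_{loc}$. The sections $S(x,h)=\{y:u(y)<u(x)+\nabla u(x)\cdot(y-x)+h\}$ have volume comparable to $h^{n/2}$, and $y\in S(x,h)$ implies $S(x,h)\subset S(y,\vartheta h)$. The constants depend only on $n,c_1,c_2$.

(3) If functions $u_j$ as in (2) converge locally uniformly to $u$, and $\det(D^2u_j)\to\det(D^2u)$ in $L^1_{loc}$, then $u_j\to u$ in $W^{2,1}_{loc}$.
\end{theoremB}

\begin{theoremC}\ (De Giorgi; see \cite[Chapter 7]{Gi})\
Let $W\in L^2(B_1)\cap H^1_{loc}(B_1)$ satisfy
\begin{align}\label{DG}
\int_{B_r(y)}|\nabla(W-c)_\pm|^2\le\frac{C_0}{(s-r)^2}\int_{B_s(y)}(W-c)_\pm^2
\end{align}
whenever $c\in\R$, $r<s$ and $B_s(y)\Subset B_1$. Then $\|W\|_{C^\alpha(B_{1/2})}\le C\|W\|_{L^2(B_1)}$, where $\alpha>0$ and $C$ depend only on $n$ and $C_0$.
\end{theoremC}

\begin{theoremD}\ (\cite{BL})\
If $H$ is smooth with $D^2H>0$ on a closed ball $B$, and $F$ is Lipschitz, then
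\begin{align*}
\inf_c\int_B|F-c|^2e^{-H}\le\int_B(D^2H)^{-1}\nabla F\cdot\nabla F\,e^{-H}.
\end{align*}
\end{theoremD}

Fix a nonnegative radial $\chi\in C_c^\infty(B_{1/2})$ with integral one, and let $\chi_R=R^{-n}\chi(\cdot/R)$. The Legendre transform of $u$ is denoted by $u^*$. We call a convex function $u$ on $\R^n$ \emph{$K$-admissible} if
\begin{align}\label{adm}
|p-p'-(x-x')|\le K\log(2+|x-x'|)\quad\text{for }p\in\partial u(x),\ p'\in\partial u(x').
\end{align}
Then $\partial u$ is onto, and $1+|p-p'|$ is comparable to $1+|x-x'|$. In this section, constants depend only on $n,\lambda,\Lambda,K$.

Let $\phi$ be smooth and $K$-admissible with $D^2\phi>0$, and let $\Phi=\cof D^2\phi$. For a locally Lipschitz function $\psi$, put $\tilde\psi=\psi\circ\nabla\phi^*$ and
\begin{align*}
\D(\psi;O)=\int_{\nabla\phi^*(O)}\Phi\nabla\psi\cdot\nabla\psi\,dx=\int_O(D^2\phi^*)^{-1}\nabla\tilde\psi\cdot\nabla\tilde\psi\,dp.
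\end{align*}
Sobolev and Poincar\'e inequalities for this energy were proved in \cite{TW,Ma} under assumptions on $\det(D^2\phi)$. At unit scale no such assumption is needed. Theorem D is used in a similar way by Delalande and M\'erigot \cite{DM}.

\begin{lemm}
There are $C$ and $L_0$ such that, for $p=\nabla\phi(x)$,
\begin{align}
|\nabla(\tilde\psi*\chi)(p)|^2+\int_{B_{1/2}(p)}|\tilde\psi-\tilde\psi*\chi|^2&\le C\D(\psi;B_1(p)),\label{P1}\\
\int_{B_1(x)}\psi^2\tr\Phi&\le C\int_{B_{L_0}(p)}\tilde\psi^2+C\D(\psi;B_{L_0}(p)).\label{P2}
\end{align}
\end{lemm}

\begin{proof}
We may assume $x=p=0$ and $\phi(0)=0$. Since $|\phi^*|\le C$ in $B_1$, Theorem D gives $\inf_c\int_{B_1}|\tilde\psi-c|^2\le C\D(\psi;B_1)$. This implies (\ref{P1}).

For $|e|\le1$ let $H_e(y)=\phi(y)-e\cdot y-C_1$, with $C_1$ chosen so that $H_e<0$ in $B_1$. By (\ref{adm}), on the set $\{H_e<0\}$ we have $|y|+|H_e|\le C$ and $|\nabla\phi|<L_0$. As $\dv(\Phi\nabla H_e)=n\det(D^2\phi)$,
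\begin{align*}
\int_{\{H_e<0\}}\psi^2\,\Phi\nabla H_e\cdot\nabla H_e=\int_{\{H_e<0\}}|H_e|\big(n\psi^2\det(D^2\phi)+2\psi\,\Phi\nabla\psi\cdot\nabla H_e\big).
\end{align*}
By Cauchy's inequality, the left side is bounded by the right side of (\ref{P2}). Since $e=\nabla H_0-\nabla H_e$, the same bound holds for $\int_{B_1}\psi^2\Phi e\cdot e$.
\end{proof}

Now let $u_0,u_1$ be $K$-admissible solutions of the same equation (\ref{eqn}). We write
\begin{align*}
w=u_1-u_0,\qquad\phi=\tfrac12(u_0+u_1),\qquad\tilde w=w\circ\nabla\phi^*,
\end{align*}
the last function being defined a.e. For $t\in[0,1]$ and small $\epsilon>0$, the function
\begin{align*}
u_t^\epsilon=(1-\epsilon)(u_0+tw)*\chi_\epsilon+\tfrac\epsilon2|x|^2
\end{align*}
is smooth, uniformly convex and $K$-admissible. Put $w^\epsilon=u_1^\epsilon-u_0^\epsilon$, $\phi^\epsilon=u_{1/2}^\epsilon$ and
\begin{align}\label{coef}
\ba^\epsilon=\int_0^1g(\nabla u_t^\epsilon)\cof D^2u_t^\epsilon\,dt.
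\end{align}
From now on $\Phi$ and $\D$ refer to $\phi^\epsilon$. We have $2\min(t,1-t)D^2\phi^\epsilon\le D^2u_t^\epsilon\le2D^2\phi^\epsilon$, and $\cof$ is monotone on positive matrices. Hence
\begin{align*}
C^{-1}\Phi\le\ba^\epsilon\le C\Phi.
\end{align*}
Differentiating $\int\varphi(\nabla(u_t^\epsilon)^*)g\,dp$ in $t$ and changing variables, we get
\begin{align}\label{lin}
\int\ba^\epsilon\nabla w^\epsilon\cdot\nabla\varphi\,dx=\int\big[\varphi(\nabla(u_0^\epsilon)^*)-\varphi(\nabla(u_1^\epsilon)^*)\big]g\,dp
\end{align}
for compactly supported Lipschitz $\varphi$. As $\epsilon\to0$, we have $\nabla(u_i^\epsilon)^*\to\nabla u_i^*$ a.e., and both $\nabla u_i^*$ push $g\,dp$ forward to $\mu$. So the right side of (\ref{lin}) tends to zero, uniformly over $\varphi$ with $\Lip\varphi\le1$ and support in a given ball.

\begin{prop}\label{blowdown}
Consider a sequence of such pairs. Let $p_j\in\R^n$, $c_j\in\R$, $R_j\to\infty$ and $N_j\ge R_j^{-n}$. Assume that $\Lip w_j\le R_j$ and that
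\begin{align*}
W_j(y)=\frac{\tilde w_j(p_j+R_jy)-c_j}{N_j}\qquad\text{satisfies}\qquad\fint_{B_1}W_j^2\le1.
\end{align*}
Then a subsequence of $W_j$ converges in $L^2_{loc}(B_1)$ to a function satisfying (\ref{DG}). Moreover, if $\epsilon_j\to0$ fast enough, then for every $r<1$,
\begin{align}\label{energy}
\limsup_{j\to\infty}R_j^{2-n}N_j^{-2}\,\D(w_j^{\epsilon_j};B_{rR_j}(p_j))<\infty.
\end{align}
\end{prop}

\begin{proof}
Let $p_j\in\partial\phi_j(x_j)$. Take $\epsilon_j$ so small that the regularization changes $W_j$ by $o(1)$ in $L^2(B_1)$, and that
\begin{align}\label{error}
\Big|\int\ba_j^{\epsilon_j}\nabla w_j^{\epsilon_j}\cdot\nabla\varphi\Big|\le e^{-R_j}\Lip\varphi\qquad\text{if }\operatorname{supp}\varphi\subset B_{2R_j}(x_j).
\end{align}
We work with the regularized functions and write $R=R_j$. Given $c$ and $B_s(y)\Subset B_1$, put
\begin{align*}
\psi=(w_j-c_j-cN_j)_\pm,\qquad I(r)=R^{2-n}N_j^{-2}\,\D(\psi;p_j+RB_r(y)).
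\end{align*}
In $B_{2R}(x_j)$, the map $\nabla\phi_j$ differs from a translation by $O(\log R)$. So, for fixed $r<s$ and large $j$, there is a cutoff $\zeta$ with $|\nabla\zeta|\le C/((s-r)R)$ which equals $1$ where $\nabla\phi_j\in p_j+RB_r(y)$ and vanishes where $\nabla\phi_j\notin p_j+RB_{(r+s)/2}(y)$. Take $\varphi=\zeta^2\psi$ in (\ref{error}), use Cauchy's inequality, and sum (\ref{P2}) over unit balls. This gives
\begin{align}\label{cacc}
I(r)\le\frac C{(s-r)^2}\Big(\int_{B_s(y)}(W_j-c)_\pm^2+R^{-2}I(s)\Big)+o(1).
\end{align}
By (\ref{P2}) for a constant function, $\tr\Phi$ has bounded integral on unit balls. Hence $I(s)\le CR^{2n+4}$. Applying (\ref{cacc}) $n+2$ times with intermediate radii shows that $I$ stays bounded on every ball compactly contained in $B_1$. This proves (\ref{energy}), and shows that the term $R^{-2}I(s)$ in (\ref{cacc}) tends to zero.

By (\ref{P1}), on any smaller ball $B_{r'}(y)$, $r'<r$, the function $(W_j-c)_\pm$ is within $O(R^{-1})$ in $L^2$ of a function with Dirichlet integral at most $CI(r)$. Rellich's theorem gives the convergence. Lower semicontinuity and (\ref{cacc}) give (\ref{DG}).
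\end{proof}

\begin{prop}\label{holder}
There are $\alpha\in(0,1)$ and $C$ such that, if $\Lip w\le L$ and $L\ge1$, then
\begin{align}\label{osc}
\osc_{B_r(x)}w\le C(r/R)^\alpha\osc_{B_R(x)}w+CL^2,\qquad 0<r\le R.
\end{align}
If in addition $\tilde w$ is bounded, then $w$ is constant.
\end{prop}

\begin{proof}
Let $V(p,R)=\inf_c(\fint_{B_R(p)}|\tilde w-c|^2)^{1/2}$. There are $\theta\in(0,1)$ and $R_0\geq 1$ such that
\begin{align*}
V(p,\theta R)\le\tfrac12\max\{V(p,R),R^{-n}\}\qquad\text{for }R\ge R_0L.
\end{align*}
Indeed, fix $\theta$ small in terms of the constants in Theorem C. If no $R_0$ worked, Proposition \ref{blowdown}, with $N_j$ equal to the maximum above, would contradict Theorem C. By iteration,
\begin{align}\label{camp}
V(p,r)\le C(r/R)^\alpha V(p,R)+Cr^{-n},\qquad R_0L\le r\le R.
\end{align}
In (\ref{osc}) we may assume $CL\le r\le R/C$. If $x'\in B_r(x)$ and $p'\in\partial\phi(x')$, then $V(p',R/4)\le\osc_{B_R(x)}w$, and $w(x')$ is within $CL^2$ of the average of $\tilde w$ on $B_{R_0L}(p')$. Any two such points $p'$ are at distance at most $3r$. Summing (\ref{camp}) over dyadic radii up to a fixed multiple of $r$ gives (\ref{osc}).

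If $\tilde w$ is bounded, (\ref{camp}) gives $r^nV(0,r)^2\to0$, so $\tilde w$ equals a constant $c$ a.e. The measure $\mu$ is at most $2^n\Lambda$ times the Monge-Amp\`ere measure of $\phi$, so $w=c$ on $\operatorname{supp}\mu$. Finally $\nabla u_i^*\in\operatorname{supp}\mu$ a.e., and hence $u_i^*(p)=\sup_{x\in\operatorname{supp}\mu}(p\cdot x-u_i(x))$ for a.e.\ $p$. Thus $u_1^*=u_0^*-c$ and $w\equiv c$.
\end{proof}

\section{Proof of Theorem \ref{bounded}}

The class of equations (\ref{eqn}) is preserved by affine changes of $x$, by multiplying $u$ by a positive constant, and by adding an affine function to $u$. None of these operations changes the bounds on $g$. Dividing the equation by $\bar g$ and rescaling $u$, we assume $\bar\mu=\bar g=1$. Let $\nu=g\,dp$.

If a periodic measure $m$ has mean one and a fundamental cell of diameter at most $\epsilon$, then, by counting cells,
\begin{align}\label{cells}
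m(O)\le|O'|\quad\text{and}\quad|O|\le m(O')\qquad\text{whenever }O+\bar B_\epsilon\subset O'.
\end{align}

\begin{lemm}\label{homog}
Let $\Omega\subset B_M$ be open and convex, and let $u\in C(\bar\Omega)$ solve (\ref{eqn}) in $\Omega$, with $u=0$ on $\partial\Omega$. Assume that both lattices have cells of diameter at most $\epsilon\le1$. Let $U$ be the convex solution of $\det(D^2U)=1$ in $\Omega$, $U=0$ on $\partial\Omega$. Then $|u-U|\le C(n,\lambda,M)\epsilon^\beta$, where $\beta=\frac1{3n}$.
\end{lemm}

\begin{proof}
By Alexandrov's estimate, $u$ and $U$, extended by zero, are bounded in $C^{1/n}(\R^n)$. Let $\eta=\epsilon^{1/(2n)}$, and let $(\varphi,\psi)$ be either $((1+\eta)U,u)$ or $(u,U/(1+\eta))$. Taking Legendre transforms over $\bar\Omega$, put
\begin{align*}
O_t=\{\varphi-\psi>t\},\qquad O_t^*=\{\psi^*-\varphi^*>t\},\qquad t>0.
\end{align*}
The definition of the Legendre transform gives $\partial\varphi(O_t)\subset O_t^*\subset\partial\psi(O_t)$. The functions $\varphi^*$ and $\psi^*$ are $M$-Lipschitz. So, with $s=C\epsilon^{1/n}$, we have $O_{t+s}+\bar B_\epsilon\subset O_t$ and $O^*_{t+s}+\bar B_\epsilon\subset O^*_t$. By (\ref{cells}), in the two cases respectively,
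\begin{gather*}
(1+\eta)|O_{t+2s}|\le|O^*_{t+2s}|\le\nu(O^*_{t+s})\le\mu(O_{t+s})\le|O_t|,\\
|O_{t+2s}|\le\mu(O_{t+s})\le\nu(O^*_{t+s})\le|O^*_t|\le(1+\eta)^{-1}|O_t|.
\end{gather*}
If $m=\max(\varphi-\psi)>2s$, then $O_{m-2s}$ contains a ball of radius $\epsilon$. Iterating, we get $(1+\eta)^{m/(2s)}\epsilon^n\le C$. Thus $|u-U|\le C\eta+Cs\eta^{-1}\log(2/\epsilon)\le C\epsilon^\beta$.
\end{proof}

Write $\Delta_hv=v(\cdot+h)-v$, and define
\begin{align*}
\omega(r,s)=\sup_{|h|\le r,\ |k|\le s}\|\Delta_h\Delta_kv\|_{L^\infty(\R^n)},\qquad E_j=2^{-j}\omega(2^j,2^j),\quad j\ge0.
\end{align*}
The identity $\Delta_{2k}=2\Delta_k+\Delta_k^2$ gives $\omega(r,s)\le\frac12\omega(r,2s)+\omega(s,s)$, and so
\begin{align}\label{marchaud}
\omega(2^{j+m},2^j)\le2^j(E_j+\dots+E_{j+m}).
\end{align}
For $v_R=v*\chi_R$, since $\chi$ is even,
\begin{align}\label{moll}
|v-v_R|+R^2|D^2v_R|\le C\omega(R,R).
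\end{align}

The next proof follows the iteration of Caffarelli and Li \cite{CL,CL2}.

\begin{prop}\label{quadratic}
For every solution $u$ there is a symmetric positive definite $A$ with $\det A=1$ such that $v=u-\frac12x^TAx$ satisfies $E_j\le C2^{(1-\beta)j}$, with $C$ as in Theorem \ref{bounded}.
\end{prop}

\begin{proof}
We first show that $u$ is superlinear. Since $\mu\ne0$, the domain of $u^*$ has an interior point. After a translation and the subtraction of an affine function, $u\ge u(0)=0$ and the sets $S_h=\{u<h\}$ are bounded. By John's lemma, $y+TB_1\subset S_h\subset y+TB_n$ with $T$ symmetric positive definite. As the $S_h$ exhaust $\R^n$, we have $\|T^{-1}\|\to0$ as $h\to\infty$.

The Monge-Amp\`ere measure of $u(y+Tx)/h$ is comparable to a periodic measure with mean $h^{-n}(\det T)^2$ and cells of diameter at most $d\|T^{-1}\|$. When $\|T^{-1}\|$ is small, this mean is bounded below by Alexandrov's estimate, and above by the gradient bound in $B_{1/2}$. Alexandrov's estimate also keeps the minimum point away from the boundary. Thus
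\begin{align}\label{john}
C^{-1}h^{n/2}\le\det T\le Ch^{n/2},\qquad TB_{2c}\subset S_h.
\end{align}
The normalized functions are equicontinuous up to the boundary, and their limits as $h\to\infty$ are strictly convex by Theorem B(1). Hence $u(x/2)\le\theta u(x)$ for some $\theta<\frac12$ and all large $|x|$. So $u(x)/|x|\to\infty$.

In particular, every section of $u$ is bounded. We may therefore repeat the normalization at an arbitrary point $x_0$, with an arbitrary supporting plane. Let $T_j$ correspond to $h=4^j$, and put $\epsilon_j=\|T_j^{-1}\|+4^{-j}\|T_j\|$. Then $\epsilon_j\to0$, and both normalized lattices have cells of diameter at most $C\epsilon_j$. Since $\frac14S_{4h}\subset S_h\subset S_{4h}$, the ellipsoids $T_jB_1$ and $T_{j+1}B_1$ are comparable, and so are $\epsilon_j$ and $\epsilon_{j+1}$.

Let $U_j$ solve $\det(D^2U_j)=1$ in $S_{4^j}$, with $U_j=u$ on the boundary. Whenever $\epsilon_j$ is below a fixed constant, (\ref{john}) and Lemma \ref{homog} give $|u-U_j|\le C4^j\epsilon_j^\beta$. By the interior estimates, $D^2U_j$ is comparable to $4^jT_j^{-2}$ in $T_jB_c$. Schauder estimates for the linear equation satisfied by $U_{j+1}-U_j$ then give
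\begin{align}\label{hess}
(1-C\epsilon_j^\beta)D^2U_j\le D^2U_{j+1}\le(1+C\epsilon_j^\beta)D^2U_j\quad\text{in }T_jB_c.
\end{align}
With $A_j=D^2U_j(0)$, the number $\epsilon_j$ is comparable to $2^{-j}(\|A_j\|+\|A_j^{-1}\|)^{1/2}$. By (\ref{hess}), $\|A_j^{\pm1}\|=e^{o(j)}$. So $\epsilon_j$ decays geometrically, and $A_j$ converges to a positive definite $A$ with $\det A=1$.

Now let the constants depend also on $\|A^{\pm1}\|$. There is a constant $j_0$ such that $\frac12A\le A_j\le2A$ and $\epsilon_j\le C2^{-j}$ for all $j\ge j_0$. This follows by downward induction: if the bounds hold above $j$, then $\epsilon_j\le C\epsilon_{j+1}$ is small, and the products $\prod_{i\ge j}(1\pm C\epsilon_i^\beta)$ lie in $[\frac12,2]$. Sum (\ref{hess}) over $i\geq j$, and use $|D^2U_i(x)-A_i|\le C2^{-i}|x|$ as $i\to\infty$. We obtain $|D^2U_j-A|\le C2^{-\beta j}$ in $B_{c'2^j}$.

Consequently $u-\frac12x^TAx$ is within $C2^{(2-\beta)j}$ of an affine function in $B_{c'2^j}(x_0)$, for $j\ge j_0$. This property determines $A$ independently of $x_0$, and the proposition follows.
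\end{proof}

After a linear change of variables we assume $A=I$. From now on constants are as in Theorem \ref{bounded}. Let
\begin{align*}
G(R)=\sup\{|p-p'-(x-x')|:\ p\in\partial u(x),\ p'\in\partial u(x'),\ |x-x'|\le R\}.
\end{align*}
By convexity and $E_0\le C$, we have $|(p-x)\cdot e-\Delta_ev(x)|\le C$ for $|e|\le1$. So (\ref{marchaud}) gives
\begin{align}\label{G}
G(2^j)\le C+E_0+\dots+E_j.
\end{align}
We improve Proposition \ref{quadratic} by comparison with the Laplacian, in the spirit of \cite{GHO}.

\begin{lemm}\label{zygmund}
$E_j\le C$ for all $j$. In particular, $u$ is $C$-admissible.
\end{lemm}

\begin{proof}
Suppose that $G(R)\le CR^\gamma$ for $R\ge1$, with $\frac12\le\gamma<1$. This holds for $\gamma=1-\beta$. Let $\pi$ be the image of $\nu$ under $p\mapsto(\nabla u^*(p),p)$. Its marginals are $\mu$ and $\nu$. Fix $\zeta\in C_c^\infty(B_2)$ and $p_0\in\partial u(x_0)$, and put $\zeta^R=\zeta((\cdot-x_0)/R)$ and $a=p_0-x_0$. Both measures have mean one, so
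\begin{align*}
\int\big[\zeta^R(p-a)-\zeta^R(x)\big]d\pi(x,p)=O(R^{n-1}).
\end{align*}
Only points with $|x-x_0|\le CR$ contribute, and for these $|p-x-a|\le CR^\gamma$. By Taylor's formula,
\begin{align*}
\int\nabla\zeta^R(x)\cdot(p-x-a)\,d\pi=O(R^{n-2+2\gamma}).
\end{align*}
This integrand oscillates by at most $C/R$ as $x$ ranges over a cell of $\Gamma$ and $p$ over $\partial u(x)$. So the integral equals $\int\nabla\zeta^R\cdot(\nabla v-a)\,dx+O(R^{n-1})$, and therefore
\begin{align}\label{laplace}
\Big|\int v\,\Delta\zeta^R\Big|\le C_\zeta R^{n-2+2\gamma}.
\end{align}
The radial function $\chi_1-\chi_2$ has integral zero, so it is the Laplacian of some $\zeta\in C_c^\infty(B_2)$. Applying (\ref{laplace}) to this $\zeta$ and to its second derivatives gives
\begin{align*}
|v_R-v_{2R}|+R^2|D^2(v_R-v_{2R})|\le CR^{2\gamma}.
\end{align*}
By (\ref{moll}), $|v-v_1|\le C$, and $D^2v_R\to0$ as $R\to\infty$. Summing over dyadic scales, we get $|v-v_R|+R^2|D^2v_R|\le CR^{2\gamma}$ for $R=2^j$. Hence $E_j\le C2^{(2\gamma-1)j}$. By (\ref{G}) we may replace $\gamma$ by $\max(2\gamma-1,\frac12)$. After finitely many steps $\gamma=\frac12$, and then $E_j\le C$.
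\end{proof}

To pass from boundedness to summability of $E_j$, we need the following lemma. Let $\T'=\R^n/\Gamma'$, with its flat metric, and let $\iota:\Z^n\to\T'$ be a homomorphism. For integers $r\ge0$ put $P_r=\iota(\Z^n\cap[-r,r]^n)$, so that $P_{r+s}=P_r+P_s$. With $d_H$ the Hausdorff distance, let
\begin{align*}
\delta_j=d_H(P_{2^j},P_{2^{j+1}}),\qquad j\ge0.
\end{align*}

\begin{lemm}\label{count}
For $0<\tau\le\frac12$, the set $\{j:\delta_j>\tau\}$ is covered by $C$ intervals of length $C\log(1/\tau)$, where $C$ depends only on $n$ and $d$.
\end{lemm}

\begin{proof}
We may assume $\tau\le\frac1{16}$. Let $N\le C\tau^{-2n}$ be the largest size of a subset of $\T'$ whose mutual distances exceed $\tau^2$. We first note that
\begin{align}\label{slow}
d_H(P_r,P_{r+s})\le\tau^2\qquad\text{if }r\ge Ns.
\end{align}
Indeed, the left side is nonincreasing in $r$. If (\ref{slow}) failed, then for each $i=0,\dots,N$ some point of $P_{(i+1)s}$ would be at distance more than $\tau^2$ from $P_{is}$. These $N+1$ points would contradict the choice of $N$.

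Let $j_1<\dots<j_m$ satisfy $\delta_{j_i}>\tau$. Put $r_i=2^{j_i}$, and assume that $r_1\ge N$ and $r_{i+1}\ge8Nr_i$. It suffices to show that $m\le C$, since a maximal family of this kind then gives the covering. Let $F_i=\dist(\cdot,P_{r_i})$. By (\ref{slow}),
\begin{align}\label{F}
|F_i(z+z')-F_i(z)|\le\tau^2\qquad\text{if }z'\in P_s,\ s\le r_i/N.
\end{align}
Join $0$, by a lattice path in $[-2r_i,2r_i]^n$, to a point where $F_i\circ\iota>\tau$. By (\ref{F}), each step changes $F_i\circ\iota$ by at most $\tau^2$. Hence there is a set $Z_i\subset P_{2r_i}$ of at least $1/(4\tau)$ points at which the values of $F_i$ differ pairwise by at least $3\tau^2$.

Consider the sums $z_1+\dots+z_m$ with $z_i\in Z_i$. For two different choices, let $i$ be the last index at which they differ. The difference of the earlier partial sums lies in $P_{8r_{i-1}}$, where $r_0=0$. Since $F_i$ is $1$-Lipschitz, (\ref{F}) shows that the two sums are at distance at least $2\tau^2$. Therefore $(4\tau)^{-m}\le N\le C\tau^{-2n}$, and $m\le C$.
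\end{proof}

Choose $k_i\in\Gamma$ within distance $d$ of $2nd\,e_i$, where $e_1,\dots,e_n$ is the standard basis. The linear map $z\mapsto\sum z_ik_i$ and its inverse are bounded in terms of $n$ and $d$. We take $\iota(z)=\sum z_ik_i$ modulo $\Gamma'$.

\begin{prop}\label{summable}
There is a constant $\gamma\in(0,1)$ such that $E_j\le C\kappa_j$, where
\begin{align*}
\kappa_j=2^{-\gamma j}+\sup_{i\ge0}2^{-\gamma|i-j|}\delta_i.
\end{align*}
Moreover $\sum\kappa_j\le C$, and for $0<\tau\le\frac12$,
\begin{align}\label{kappa}
\#\{j:\kappa_j>\tau\}\le C\log(1/\tau),\qquad\sum_{\kappa_j\le\tau}\kappa_j\le C\tau\log(1/\tau).
\end{align}
\end{prop}

\begin{proof}
If $\kappa_j>\tau$, then $j$ is within $C\log(1/\tau)$ of $0$ or of an index $i$ with $\delta_i>\tau/2$. So Lemma \ref{count} gives the first bound in (\ref{kappa}). The bounds on the sums follow by grouping the values of $\kappa_j$ dyadically.

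Let $m$ be a large integer, to be fixed below. Let $R=2^j$ with $j\ge m+C$, and let $|h|,|k|\le R$. Choose a point of $\sum\Z k_i$ within distance $C$ of $k$. By the definition of $\delta_i$, we can subtract from it a lattice vector of length at most $2^{-m-1}R$ and obtain $k'\in\Gamma$ and $l\in\Gamma'$ with
\begin{align*}
|k-k'|\le2^{-m}R,\qquad|k'-l|\le\sum_{|i-j|\le m+C}\delta_i.
\end{align*}
The function $u_1(x)=u(x+k')-l\cdot x$ is an admissible solution of (\ref{eqn}). Up to a constant,
\begin{align*}
u_1-u=\Delta_{k'}v+(k'-l)\cdot x,
\end{align*}
and $\Lip(u_1-u)\le Cj$ by Lemma \ref{zygmund}. Apply (\ref{osc}) with the radii $R$ and $2^mR$, and then replace $k'$ by $k$. We obtain
\begin{align*}
|\Delta_h\Delta_kv|\le C2^{-\alpha m}\omega(2^mR,2R)+C2^mR|k'-l|+Cj^2+\omega(R,2^{-m}R).
\end{align*}
By (\ref{marchaud}), with $C$ independent of $m$,
\begin{align*}
E_j\le C2^{-\alpha m}\sum_{|i-j|\le m}E_i+C2^m\sum_{|i-j|\le m+C}\delta_i+Cj^22^{-j}.
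\end{align*}
Fix $m$ so that $C2^{-\alpha m}(2m+1)\le\frac12$, and let $\gamma=\frac1{2m}$. Then
\begin{align*}
E_j\le\tfrac12\max_{|i-j|\le m}E_i+C\kappa_j.
\end{align*}
After enlarging $C$, this holds for all $j\ge0$. The sequence $E_i$ is bounded, and $\kappa_i\le\sqrt2\,\kappa_j$ for $|i-j|\le m$. Iteration gives $E_j\le C\kappa_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
(1) By (\ref{G}) and Proposition \ref{summable}, the oscillation of $\nabla v$ in $\R^n$ is at most $C$. For $R=2^j$, (\ref{moll}) and interpolation give
\begin{align}\label{flat}
R^{-1}|v-v_R|+|\nabla v_R-\nabla v_{2R}|+R|D^2v_R|\le C\kappa_j.
\end{align}
So $\nabla v_{2^j}$ converges uniformly to a constant vector $b$. Replacing $v$ by $v-b\cdot x$, we get $|\nabla v|\le C$ and
\begin{align}\label{tail}
|v(x+h)-v(x)|\le C2^j\sum_{i\ge j}\kappa_i\qquad\text{for }|h|\le2^j.
\end{align}
This proves (\ref{deviation}).

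(2) The function $u(x+k)-k\cdot x$ is a solution, and it differs from $u$ by $\Delta_kv$ plus a constant. Since $\Delta_kv$ is bounded and Lipschitz, it is constant by Proposition \ref{holder}. The constant is zero because $v=o(|x|)$.

(3) We may assume $A=I$ and $b=0$. Let $H$ be the closure of $\iota(\Z^n)$ in $\T'$. Elements of finite order are dense in $H$. So there are linear maps $L_m\to I$ such that the class of each $L_mk_i$ lies in $H$ and has finite order. Let $\mu_m$ be the image of $\mu$ under $L_m$, normalized to have mean one. Then $\mu_m$ and $g$ have a common lattice of periods. By \cite{CE}, there is a convex function, equal to $\frac12|p|^2$ plus a periodic function, whose gradient pushes $\nu$ to $\mu_m$. Its Legendre transform $\frac12|x|^2+v^m$ solves (\ref{eqn}) with $\mu_m$, and $v^m$ is periodic. By (1), a subsequence of $v^m-v^m(0)$ converges locally uniformly to some $v$. Then $\frac12|x|^2+v$ solves (\ref{eqn}).

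It remains to show that $v=o(|x|)$. Define $P_r^m,\delta_i^m,\kappa_i^m$ using the vectors $L_mk_i$, and note that $P_r^m\subset H$. Given a small $\tau>0$, choose $j_0$ such that $P_{2^{j_0}}$ is $\tau$-dense in $H$. For large $m$, the set $P^m_{2^{j_0}}$ is $2\tau$-dense in $H$, so $\delta_i^m\le2\tau$ for all $i\ge j_0$. Hence $\kappa_i^m\le3\tau$ for $i\ge j_1$, with $j_1$ independent of $m$. By (\ref{kappa}) and (\ref{tail}), $|v(h)|\le C\tau\log(1/\tau)|h|$ for $|h|\ge2^{j_1}$. Since $\tau$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}

As before, we assume $A=I$ and $\bar f=\bar g=1$. Constants may now depend also on $\inf f$ and $\sup f$. Theorem B applies to every solution $u$ and to $u^*$, and $\det(D^2u)=f/g(\nabla u)$.

Let $\T=\R^n/\Gamma\times\R^n/\Gamma'$. Let $\Sigma$ be the set of triples $\sigma=(y,q,v)$ such that $(y,q)\in\T$, $v(0)=0$, $v=o(|x|)$, and $u=\frac12|x|^2+v$ is a solution of
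\begin{align*}
g(q+\nabla u)\det(D^2u)=f(y+x).
\end{align*}
We use the topology of locally uniform convergence for $v$. The estimates (\ref{deviation}) and (\ref{tail}) are uniform in $(y,q)$, so $\Sigma$ is a compact metrizable space. The group $\R^n$ acts on it by
\begin{align*}
\sigma+z=(y+z,\ q+z,\ v(z+\cdot)-v(z)).
\end{align*}
By Theorem \ref{bounded}(3), the projection $\Sigma\to\T$ is onto. We shall prove that it is injective.

For two points $\sigma_0,\sigma_1$ in the same fibre, we use the notation $w,\phi,\tilde w,\ba^\epsilon$ of Section 2. Thus $|\nabla w|+|\nabla\phi-x|\le C$ and $w=o(|x|)$. By the concavity of $\det^{1/n}$, we have $\det(D^2u_t^\epsilon)\ge c$, and hence $(\ba^\epsilon)^{-1}\le CD^2\phi^\epsilon$. Together with (\ref{P2}), this gives
\begin{align}\label{L1}
\int_{B_1(x)}\big(|\ba^\epsilon|+|(\ba^\epsilon)^{-1}|\big)\le C\qquad\text{for all }x.
\end{align}

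\begin{lemm}\label{mean}
If $\sigma_0,\sigma_1$ lie in the same fibre, then
\begin{align*}
\fint_{B_R}\dist(\sigma_0+z,\sigma_1+z)\,dz\to0\qquad\text{as }R\to\infty.
\end{align*}
The preimage $\Sigma_0\subset\Sigma$ of an orbit closure in $\T$ carries exactly one invariant probability measure.
\end{lemm}

\begin{proof}
For any $R_j\to\infty$, apply (\ref{energy}) with $p_j=0$, $c_j=0$ and $N_j=1+\sup_{B_{R_j}}|\tilde w|=o(R_j)$. By (\ref{L1}) and the Cauchy--Schwarz inequality, $\fint_{B_R}|\nabla w|\to0$. Since $w$ is Lipschitz, the first assertion follows.

Every invariant probability measure on $\Sigma_0$ projects to the Haar measure of the orbit closure. By the ergodic theorem, any two ergodic measures therefore have generic points in a common fibre. By the first assertion, the two measures coincide.
\end{proof}

For $\sigma\in\Sigma$ put $\ba_\sigma=g(q+\nabla u)\cof D^2u$. This matrix is comparable to $(D^2u)^{-1}$, and $\ba_{\sigma+z}=\ba_\sigma(z+\cdot)$.

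\begin{lemm}\label{continuity}
Suppose that $\sigma_0^j,\sigma_1^j$ lie in a common fibre for each $j$ and both converge to $\sigma$. Let $\epsilon_j\to0$, and let $\ba_j$ be given by (\ref{coef}). Then $\ba_j^{\pm1}\to\ba_\sigma^{\pm1}$ in $L^1_{loc}$. Also, $\sigma\mapsto\ba_\sigma^{\pm1}$ is continuous with values in $L^1_{loc}$.
\end{lemm}

\begin{proof}
The gradients of the solutions $u_0^j,u_1^j$ and of the regularized functions $u_t^{j,\epsilon_j}$ converge locally uniformly to $\nabla u$. They push Lebesgue measure to measures with uniformly bounded densities. Approximating $g$ in $L^1$ by continuous functions, we see that the compositions of $g(q_j+\cdot)$ with these gradients converge to $g(q+\nabla u)$ in $L^1_{loc}$. By Theorem B(3), $D^2u_i^j\to D^2u$ in $L^1_{loc}$, and the same follows for $D^2u_t^{j,\epsilon_j}$. So the integrand in (\ref{coef}) converges to $\ba_\sigma$ locally in measure.

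Write $\phi_j=u_{1/2}^{j,\epsilon_j}$. The integrand is bounded by $C\tr\cof D^2\phi_j$. For $\zeta\in C_c(\R^n)$,
\begin{align*}
\int\zeta\tr\cof D^2\phi_j=\int\zeta(\nabla\phi_j^*)\Delta\phi_j^*\to\int\zeta(\nabla u^*)\Delta u^*=\int\zeta\tr\cof D^2u,
\end{align*}
because $\nabla\phi_j^*\to\nabla u^*$ locally uniformly and $u^*\in W^{2,1}_{loc}$. By Scheff\'e's lemma, $\tr\cof D^2\phi_j$ converges in $L^1_{loc}$. Hence $\ba_j\to\ba_\sigma$ in $L^1_{loc}$. Since $\ba_j^{-1}\le CD^2\phi_j$, the inverses converge as well. For the last assertion, take $\sigma_0^j=\sigma_1^j$ and let $\epsilon_j\to0$ fast enough.
\end{proof}

For degenerate coefficients, functions of finite energy need not be valid test functions. The geometry of sections excludes this here.

\begin{lemm}\label{product}
Let $\ba=\ba_\sigma$. Suppose that $\varphi\in L^\infty\cap W^{1,1}_{loc}$, that $\ba\nabla\varphi\cdot\nabla\varphi$ and $\ba^{-1}Y\cdot Y$ are locally integrable, and that $\dv Y=0$. Then $\dv(\varphi Y)=Y\cdot\nabla\varphi$.
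\end{lemm}

\begin{proof}
Note that $Y\in L^1_{loc}$, since $\ba\in L^1_{loc}$. Write $|\xi|_\ba^2=\ba\xi\cdot\xi$. Fix $h\in(0,1)$ and choose a maximal disjoint family of sections $S(x_i,h/\vartheta^2)$ of $u$. By Theorem B(2), the sets $S_i=S(x_i,h)$ cover $\R^n$, and the sets $S_i^*=S(x_i,2\vartheta^2h)$ have bounded overlap. Moreover, $S_i^*$ contains every $S(x_k,2h)$ which meets $S_i$. With $\ell_i$ the tangent plane of $u$ at $x_i$, put
\begin{align*}
\theta_i=\min\Big\{1,\Big(2-\frac{u-\ell_i}h\Big)_+\Big\},\qquad\varphi_h=\frac{\sum_i\theta_i\fint_{S_i}\varphi}{\sum_i\theta_i}.
\end{align*}
After affine normalization of $S_i^*$, the gradient of $u-\ell_i$ is bounded there, and so is the integral of $\det(I+D^2u)$. This bounds the integrals of $D^2u$ and $(D^2u)^{-1}$. Using the $L^1$ Poincar\'e inequality and the Cauchy--Schwarz inequality, and scaling back, we get
\begin{align*}
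\int|\nabla\theta_i|_\ba^2\le\frac{C|S_i|}h,\qquad\Big(\fint_{S_i^*}\Big|\varphi-\fint_{S_i^*}\varphi\Big|\Big)^2\le Ch\fint_{S_i^*}|\nabla\varphi|_\ba^2.
\end{align*}
It follows that $\int_{S_i}|\nabla\varphi_h|_\ba^2\le C\int_{S_i^*}|\nabla\varphi|_\ba^2$, and that $\varphi_h\to\varphi$ in $L^1_{loc}$ as $h\to0$. Since $\ba^{-1}\in L^1_{loc}$, we conclude that $\ba^{1/2}\nabla\varphi_h\to\ba^{1/2}\nabla\varphi$ weakly in $L^2_{loc}$. The functions $\varphi_h$ are locally Lipschitz and uniformly bounded. So the identity holds for them and passes to the limit.
\end{proof}

We can now identify the limits in Proposition \ref{blowdown}. We use Tartar's method of oscillating test functions; see \cite{JKO}.

\begin{prop}\label{constant}
Let $\sigma_0,\sigma_1$ lie in the same fibre. There is a constant matrix $\bar\ba$, with $|\bar\ba|\le C$ and $\bar\ba e\cdot e\ge c|e|^2$, such that every limit $W$ in Proposition \ref{blowdown} with $w_j=w$ and $p_j=0$ satisfies $\dv(\bar\ba^T\nabla W)=0$ in $B_1$.
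\end{prop}

\begin{proof}
Let $\Sigma_0\ni\sigma_0$ be as in Lemma \ref{mean}, and let $\E$ denote the integral against its invariant measure. We identify a function $F$ on $\Sigma_0$ with the stationary field $x\mapsto F(\sigma+x)$, and take derivatives and convolutions in $x$. We call $F$ smooth if it and all its derivatives are continuous on $\Sigma_0$. The field $\ba=\ba_\sigma$ is stationary and satisfies the bound (\ref{L1}). Let $\mathcal H$ be the Hilbert space of stationary vector fields with $\|Y\|^2=\E[\ba^{-1}Y\cdot Y]<\infty$.

\medskip

{\it Claim}: The constants, the fields $\ba\nabla F$ with $F$ smooth, and the fields $\dv Z$ with $Z$ smooth and skew-symmetric span a dense subspace of $\mathcal H$.

\medskip

Let $Y=\ba\xi$ be orthogonal to all of them. Then $\E\xi=0$, and almost every realization satisfies $\dv Y=0$ and $\xi=\nabla\psi$ for some $\psi\in W^{1,1}_{loc}$. By (\ref{L1}), the fields $\xi*\chi$ and $Y*\chi$ have finite second moments. The function $\varphi=\psi-\psi*\chi*\chi*\chi_R$ is stationary, and $\E[\ba\nabla\varphi\cdot\nabla\varphi]<\infty$, again by (\ref{L1}). Apply Lemma \ref{product} to the truncations of $\varphi$, take expectations, and remove the truncation. We get $\E[Y\cdot\nabla\varphi]=0$, that is,
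\begin{align*}
\|Y\|^2=\E[Y\cdot\xi]=\E\big[(Y*\chi)\cdot(\xi*\chi*\chi_R)\big].
\end{align*}
By the mean ergodic theorem, the right side tends to zero as $R\to\infty$. This proves the claim.

Apply the claim to $\ba e_1,\dots,\ba e_n$. For each $\eta>0$ we obtain a matrix $\bar\ba_\eta$ and smooth fields
\begin{align*}
\xi_e=e+\nabla F_e,\qquad Y_e=\bar\ba_\eta e+\dv Z_e,
\end{align*}
linear in $e\in\R^n$, such that
\begin{align*}
Q(\ba):=\ba\xi_e\cdot\xi_e-2\xi_e\cdot Y_e+\ba^{-1}Y_e\cdot Y_e\qquad\text{satisfies}\qquad\E\,Q(\ba)\le\eta^2|e|^2.
\end{align*}
We have $\E[\xi_e\cdot Y_e]=\bar\ba_\eta e\cdot e$, $|e|^2\le C\E[\ba\xi_e\cdot\xi_e]$ and $|\bar\ba_\eta e|^2\le C\|Y_e\|^2$. Hence
\begin{align*}
c\big(|e|^2+|\bar\ba_\eta e|^2\big)\le2\bar\ba_\eta e\cdot e+\eta^2|e|^2.
\end{align*}
Along a sequence $\eta\to0$, the matrices $\bar\ba_\eta$ converge to some $\bar\ba$ with the stated bounds.

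Now take $\epsilon_j$ as in Proposition \ref{blowdown}, and put
\begin{align*}
\ba_j(y)=\ba^{\epsilon_j}(R_jy),\qquad G_j(y)=\frac{R_j}{N_j}\nabla w^{\epsilon_j}(R_jy),\qquad J_j=\ba_jG_j.
\end{align*}
By (\ref{energy}) and (\ref{L1}), the functions $J_j\cdot G_j$, $G_j$ and $J_j$ are bounded in $L^1_{loc}(B_1)$. Along a subsequence $J_j$ converges weakly to a measure $J$, and $\dv J=0$ by (\ref{error}). We have $|\nabla\phi^{\epsilon_j}-x|\le C$ and $\det(D^2\phi^{\epsilon_j})\ge c$. So (\ref{P1}) and (\ref{energy}) show that $(w^{\epsilon_j}(R_j\,\cdot)-c_j)/N_j-W_j\to0$ in $L^2_{loc}(B_1)$. Thus $G_j\to\nabla W$ in distributions.

Fix $\eta>0$, a unit vector $e$ and $\zeta\in C_c^\infty(B_1)$. Evaluate $\xi_e$ and $Y_e$ at $\sigma_0+R_jy$. The functions $F_e$ and $Z_e$ are bounded, $G_j$ is a gradient, and (\ref{error}) holds. Integrating by parts, we get
\begin{align*}
\int\zeta J_j\cdot\xi_e\to\int\zeta\,e\cdot dJ,\qquad\int\zeta G_j\cdot Y_e\to\int\zeta\,\nabla W\cdot\bar\ba_\eta e.
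\end{align*}
The difference of the two left sides is at most $(\int|\zeta|J_j\cdot G_j)^{1/2}(\int|\zeta|Q(\ba_j))^{1/2}$ in absolute value. Lemma \ref{mean}, Lemma \ref{continuity}, (\ref{L1}) and the compactness of $\Sigma$ give
\begin{align*}
\fint_{B_{R_j}}\big|(\ba^{\epsilon_j})^{\pm1}-\ba_{\sigma_0}^{\pm1}\big|\to0.
\end{align*}
By Lemma \ref{continuity}, $Q(\ba)*\chi$ is a continuous function on $\Sigma_0$. Unique ergodicity therefore gives $\int|\zeta|Q(\ba_j)\to\E\,Q(\ba)\int|\zeta|\le\eta^2\int|\zeta|$. Letting $\eta\to0$, we find $J=\bar\ba^T\nabla W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sigma_0\ne\sigma_1$ lie in the same fibre. By Proposition \ref{holder}, $\tilde w$ is not constant. Let $\ell_R$ be the best affine approximation of $\tilde w$ in $L^2(B_R)$, and put
\begin{align*}
X(R)=\frac1R\Big(\fint_{B_R}|\tilde w-\ell_R|^2\Big)^{1/2}.
\end{align*}
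Then $R(|\nabla\ell_R|+X(R))$ is comparable to $V(0,R)$, and $V(0,R)\ge c_wR^{-n/2}$ for large $R$, with some $c_w>0$. So Propositions \ref{blowdown} and \ref{constant} apply along any sequence $R_j\to\infty$, with $N_j=V(0,R_j)$. By the interior $C^2$ estimate for equations with constant coefficients, there is $\theta=2^{-m}$ such that, for every $\eta>0$,
\begin{align}\label{excess}
X(\theta R)\le\tfrac12X(R)+\eta\big(|\nabla\ell_R|+X(R)\big)\qquad\text{for all large }R.
\end{align}

Choose $C_1\ge1$, depending only on $n$ and $\theta$, such that $|\nabla\ell_{\theta R}-\nabla\ell_R|+X(\theta R)\le C_1X(R)$. Set
\begin{align*}
M(R)=|\nabla\ell_R|+2C_1X(R).
\end{align*}
By (\ref{excess}), for large $R$,
\begin{align}\label{mult}
M(\theta R)\le(1+2C_1\eta)M(R).
\end{align}
On the other hand $|\tilde w-w|\le C$. So $M(R)\to0$ as $R\to\infty$, and (\ref{flat}) gives $X(2^j)\le C\kappa_j$. Hence
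\begin{align}\label{add}
M(\theta2^j)\le M(2^j)+C\kappa_j.
\end{align}

Fix a large $j_0$ and a small $\tau$, and descend from infinity to $j_0$ along the indices $j=j_0+im$. We use (\ref{mult}) when $\kappa_j>\tau$ and (\ref{add}) otherwise. By (\ref{kappa}),
\begin{align*}
M(2^{j_0})\le(1+2C_1\eta)^{C\log(1/\tau)}\,C\tau\log(1/\tau).
\end{align*}
The constants $C$ and $C_1$ do not depend on $\eta$. So we may fix $\eta$, before choosing $j_0$, in such a way that the first factor is at most $\tau^{-1/2}$. Letting $\tau\to0$ gives $M(2^{j_0})=0$ for every large $j_0$. Then $\tilde w$ is constant, a contradiction.

Thus $\Sigma\to\T$ is a continuous bijection of compact spaces, hence a homeomorphism. Locally uniform convergence of convex $C^1$ functions to a $C^1$ limit implies convergence of their gradients. So $\Theta(y,q):=\nabla v(0)$, for $(y,q,v)\in\Sigma$, defines a continuous function on $\T$.

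By Theorem \ref{bounded}, every solution of (\ref{eqn}) has parameters $(A,b)$, and every pair occurs. For a solution with parameters $(I,b)$ we have $(0,b,v-v(0))\in\Sigma$. So the solution is unique up to a constant. Translating by $x$, we obtain $\nabla v(x)=\Theta(x,x+b)$. The theorem follows on returning to the original variables.
\end{proof}

\end{document}
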